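\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\begin{center}
{\large\bf On the Integrated $L^1$ Risk of the Block Isotonic Regression Estimator under Arbitrary Designs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}{\bf Abstract}\end{center}
{\small
The block estimator of Fokianos, Leucht and Neumann attains the $L^1$ rate $n^{-1/(d+2)}$ in multivariate isotonic regression when the design is a lattice or has a density bounded away from zero and infinity. We show that for \emph{every} design distribution on $\R^d$ its risk is within a factor $O(\log n)$ of the minimax risk for that design. This factor cannot be replaced by a constant for any $d\ge2$. It is optimal up to $\log\log n$ for $d\ge4$, and exactly optimal on general partial orders. The rate $n^{-1/(d+2)}$ holds without logarithms if the design density lies in $L^r$ for some $r>(d+1)/2$, and it fails for $r<(d+1)/2$. An in-sample bound covers time series without mixing conditions. We also prove that the isotonic least squares estimator misses the optimal $L^1$ rate by a power of $n$ when $d\ge3$.}

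\medskip
\noindent{\bf Keywords:} Block estimator, irregular design, minimax risk, multivariate isotonic regression, partial orders, time series.

\section{Introduction}

Let $(I_1,Y_1),\dots,(I_n,Y_n)$ follow the regression model
\begin{equation}\label{model}
Y_t=f(I_t)+\varepsilon_t,\qquad E(\varepsilon_t\mid I_t)=0,
\end{equation}
with covariates $I_t\in\R^d$. The unknown function $f$ is bounded and isotonic: $f(x)\le f(y)$ whenever $x\preceq y$, that is, whenever $x_j\le y_j$ for all $j$.

At a design point, the isotonic least squares estimator (LSE) $\widetilde f_n$ is a min-max of averages over intersections of upper and lower sets \cite{RWD}. Fokianos, Leucht and Neumann \cite{FLN} proposed to use only the boxes $[a,b]=\{x\colon a\preceq x\preceq b\}$. For the resulting \emph{block estimator} they proved that the integrated $L^1$ error is of order $n^{-1/(d+2)}$. Their theorem requires a design density bounded away from zero and infinity, and it excludes a boundary strip and an event of small probability. They also treated strongly mixing data.

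Deng and Zhang \cite{DZ} gave upper bounds for the $\ell_q$ risk of block estimators on general graphs. They derived minimax rates for lattices and for densities bounded away from zero and infinity. Limit distributions and confidence intervals followed in \cite{HZ,DHZ}. For such regular designs the LSE is minimax in $L^2$ up to logarithms \cite{CGS,HWCS,Han}. Under squared Euclidean loss and Gaussian noise, Neykov \cite{Ney} expressed the minimax risk over any bounded convex set through local entropy. That result does not cover $L^1$ loss and does not identify the risk of the block estimator.

For $d=1$, the cube-root bound of Zhang \cite{Zha} holds for any design. For $d\ge2$ there can be no common rate, since on a set of mutually incomparable points the shape constraint is void. The natural question is whether the block estimator attains whichever rate is optimal for the design at hand. To our knowledge this has been studied only for regular designs.

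We show that it does so for every design, up to one factor $\log n$, and that a logarithmic loss is unavoidable. The main new ingredient is a lower bound valid on any finite partially ordered set. It turns the bias--variance bound of the block estimator into a hypercube of isotonic functions to which Assouad's argument applies. The construction adapts the exponential random shifts that Miller, Peng and Xu \cite{MPX}, following Linial and Saks \cite{LS}, used to decompose graphs. We then find the integrability threshold of the design density for the rate $n^{-1/(d+2)}$. Finally, we confirm that the abundance of upper and lower sets, which \cite{FLN} suspected to be an obstacle, does slow down the LSE.

Sections~\ref{S2} and~\ref{S3} treat independent and dependent observations. Section~\ref{S4} deals with general partial orders and with the LSE. All proofs are in Section~\ref{S5}.

\section{Arbitrary designs under independence}\label{S2}

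We assume that bounds on $f$ are known and rescale them to $0$ and $1$. Let $\F$ be the class of Borel isotonic functions $\R^d\to[0,1]$. For $B\subseteq\R^d$ put
\[
N(B)=\sum_{t=1}^n\1(I_t\in B),\quad S(B)=\sum_{t=1}^n\varepsilon_t\1(I_t\in B),\quad
\Av(B)=\frac1{N(B)}\sum_{t=1}^nY_t\1(I_t\in B).
\]
With $\Pi$ the projection of $[-\infty,\infty]$ onto $[0,1]$, define
\begin{equation}\label{est}
\underline f_n(x)=\Pi\Big(\sup_{\substack{a\preceq x\\ N[a,x]>0}}\ \inf_{b\succeq x}\Av[a,b]\Big),\qquad
\overline f_n(x)=\Pi\Big(\inf_{\substack{b\succeq x\\ N[x,b]>0}}\ \sup_{a\preceq x}\Av[a,b]\Big),
\end{equation}
where $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. Both functions are isotonic and $\underline f_n\le\overline f_n$. By $\widehat f_n$ we mean any measurable estimator between them, for instance their midpoint. This is the estimator of \cite{FLN}, apart from the projection and a convention for empty boxes, the need for which was noted in \cite{DZ}.

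For heavy-tailed errors we use truncated means, a standard device \cite{BCL}. In the \emph{truncated version} of \eqref{est}, if $4^j\le N(B)<4^{j+1}$, each $Y_t$ in $\Av(B)$ is replaced by its projection onto $[-2^j,1+2^j]$. Neither version has a tuning parameter.

\medskip
\noindent{\bf (A1)} The pairs $(I_t,\varepsilon_t)$ are independent and identically distributed, $I_t$ has law $\mu$, $f\in\F$, and for some $\sigma<\infty$ one of the following holds:
\begin{itemize}
\item[(i)] $E(e^{|\varepsilon_t|/\sigma}\mid I_t)\le2$ a.s.;
\item[(ii)] $E(\varepsilon_t^2\mid I_t)\le\sigma^2$ a.s., and the truncated version is used.
\end{itemize}
\medskip

Nothing is assumed about $\mu$. For $1\le q<\infty$ let
\[
R_q(\widehat f,f)=\Big(E\int_{\R^d}|\widehat f-f|^q\,d\mu\Big)^{1/q},\qquad
R^*_{n,q}(\mu)=\inf_{\widehat f}\sup_{f\in\F}R_q(\widehat f,f).
\]
The minimax risk $R^*_{n,q}(\mu)$ always refers to standard normal errors, and the estimators in the infimum may depend on $\mu$. We omit the index $q$ when $q=1$.

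Write $\ell_n=\log(en)$. Call a pair $g\le G$ of isotonic functions with values in $[0,1]$ \emph{admissible} if
\begin{equation}\label{adm}
\big(G(a)-g(b)\big)\sqrt{n\mu[a,b]}\le\ell_n\qquad\text{for all }a\preceq b.
\end{equation}
Let $\omega_{n,q}(\mu)$ be the supremum of $\|G-g\|_{L^q(\mu)}$ over all admissible pairs in $\F$.

\begin{thm}\label{T1}
Under (A1), for every $n$, every $\mu$ and every $q\ge1$,
\[
\sup_{f\in\F}R_q(\widehat f_n,f)\ \le\ C\,\omega_{n,q}(\mu)\ \le\ C'\,\ell_n\,R^*_{n,q}(\mu),
\]
where $C$ and $C'$ depend only on $d$, $q$ and $\sigma$.
\end{thm}

Thus $\omega_{n,q}(\mu)$ determines the minimax risk of any design up to a logarithm. The design may be singular, discrete or unbounded, and it may change with $n$. One might hope for the same statement with a constant in place of $\ell_n$. This is false.

\begin{thm}\label{T2}
Let the errors be standard normal and use untruncated means. There is $c>0$ such that the following holds for all large $n$.
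\begin{itemize}
\item[(i)] If $d\ge2$, there are $\mu$ and $f\in\F$ such that $R(\widehat f_n,f)\ge c\sqrt{\log n}\;R_n^*(\mu)$ for every choice of $\widehat f_n$.
\item[(ii)] If $d\ge4$, there are $\mu$ and $f\in\F$ such that $\overline f_n$ and the midpoint estimator satisfy
\[
R(\widehat f_n,f)\ge c\,\frac{\log n}{\log\log n}\,R_n^*(\mu).
\]
\end{itemize}
\end{thm}

For fixed $d$ we do not close the gap between Theorems~\ref{T1} and~\ref{T2}. For general partial orders it is closed in Theorem~\ref{T5}.

The next result shows that no logarithm is lost over a class of designs much wider than that of \cite{FLN,DZ}.

\begin{thm}\label{T3}
(i) Assume (A1). Let $\mu$ have a density $p$ with respect to a product $\nu=\nu_1\otimes\dots\otimes\nu_d$ of probability measures, and let $p\in L^r(\nu)$ for some finite $r>(d+1)/2$. Then
\[
\sup_{f\in\F}E\int_{\R^d}|\widehat f_n-f|\,d\mu\le C\,n^{-1/(d+2)},
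\]
where $C$ depends only on $d$, $r$, $\sigma$ and $\|p\|_{L^r(\nu)}$.

(ii) Let $1<r<(d+1)/2$. For large $n$ there are laws $\mu_{(n)}$ on $[0,1]^d$ whose Lebesgue densities have $L^r$ norm at most $2$ and for which
\[
R_n^*(\mu_{(n)})\ge c\,n^{-(r-1)/(dr-1)}.
\]
This is of larger order than $n^{-1/(d+2)}$.
\end{thm}

In comparison with Theorem~2.1 of \cite{FLN}, the lower bound on the density has disappeared and the upper bound has become an integrability condition. No boundary strip or exceptional event is removed. In return we need a known range for $f$, and either exponential moments or truncated means. Part (i) covers the uniform law on any bounded Borel set of positive volume. It also covers every nondegenerate normal law, by taking the $\nu_j$ to be Cauchy. The case $r=(d+1)/2$ is not decided here.

\section{Arbitrary designs under dependence}\label{S3}

We now let the covariates depend on the past, and we use untruncated means. Triangular arrays are allowed.

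\medskip
\noindent{\bf (A2)} We have $f\in\F$, and there is a filtration $(\G_t)_{t\in\mathbb Z}$ such that $I_t$ is $\G_{t-1}$-measurable, $\varepsilon_t$ is $\G_t$-measurable, $E(\varepsilon_t\mid\G_{t-1})=0$ and $E(e^{|\varepsilon_t|/\sigma}\mid\G_{t-1})\le2$.

\medskip
\noindent{\bf (A3)} For some fixed $\gamma\ge1$, each axis has a deterministic partition into at most $n^\gamma$ intervals with the following property. Let $A_n$ be the event that every interval which is not a single point contains the corresponding coordinate of at most $\gamma$ observations. Then $P(A_n)\to1$.
\medskip

Condition (A3) only limits the resolution of the covariates. It holds for deterministic components such as a trend $t/n$. It also holds for integer-valued components that are bounded by a power of $n$ with probability tending to one. It involves neither mixing nor stationarity.

Let $\mu_n$ be the empirical law of $I_1,\dots,I_n$. Let $R^*(I_1,\dots,I_n)$ be the minimax risk over $\F$, for $L^1(\mu_n)$ loss and independent standard normal errors, when these points are treated as a fixed design.

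\begin{thm}\label{T4}
Under (A2) and (A3), with probability at least $P(A_n)-2/n$,
\[
\frac1n\sum_{t=1}^n|\widehat f_n(I_t)-f(I_t)|\ \le\ C\,\omega_n(\mu_n)\ \le\ C'\,\ell_n\,R^*(I_1,\dots,I_n),
\]
where $C$ and $C'$ depend only on $d$, $\sigma$ and $\gamma$.
\end{thm}

\begin{cor}\label{C1}
Assume (A2). Suppose that $P(I_t\in B\mid\G_{t-k})\le K\nu(B)$ for all $t$ and all Borel sets $B$, where $k\ge1$ and $K$ are fixed and $\nu$ is a product of atomless probability measures. Then
\[
\frac1n\sum_{t=1}^n|\widehat f_n(I_t)-f(I_t)|=O_P\big((\ell_n^2/n)^{1/(d+2)}\big).
\]
\end{cor}

These statements dispense with the mixing condition and the lower density bound in Theorem~3.1 of \cite{FLN}. They do not contain that theorem, because they concern the in-sample loss, need exponential moments and lose a logarithm.

\begin{exmp}
Let $Y_t=f(Y_{t-1},\dots,Y_{t-d})+\varepsilon_t$, $t\in\mathbb Z$, with $f\in\F$ and standard normal innovations, whose density we denote by $\varphi$. Given $\G_{t-d-1}$, the vector $I_t=(Y_{t-1},\dots,Y_{t-d})$ has a density bounded by $\prod_j\max_{0\le u\le1}\varphi(y_j-u)$. This is an integrable product function, so Corollary~\ref{C1} applies.
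\end{exmp}

\section{Applications}\label{S4}

In this section there is one observation at each of $n$ fixed points, and the errors are independent and standard normal. The risk is the expected mean absolute error at these points.

\subsection{General partial orders}
Let $V$ be any partially ordered set with $n$ elements. Define \eqref{est} with $a,b\in V$, as in \cite{DZ}. Let $R^*(V)$ be the minimax risk over isotonic functions $V\to[0,1]$.

\begin{thm}\label{T5}
There are absolute constants $c,C>0$ such that
\[
\sup_fR(\widehat f_n,f)\le C\ell_nR^*(V)\qquad\text{for every }V.
\]
For infinitely many $n$ there is a $V$ on which $\sup_fR(\widehat f_n,f)\ge c\,\ell_nR^*(V)$ for every choice of $\widehat f_n$.
\end{thm}

\subsection{Comparison with the isotonic LSE}
On the cubic lattice $\{1,\dots,n^{1/d}\}^d$ the minimax $L^1$ rate is $n^{-1/(d+2)}$ \cite{DZ}. The simulations in \cite{FLN} favoured the block estimator over the LSE. In dimension at least three, the worst-case difference is a power of $n$.

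\begin{thm}\label{T6}
Let $d\ge3$. For infinitely many $n$ there is $f\in\F$ such that, on the cubic lattice,
\[
R(\widetilde f_n,f)\ge c_d\,n^{-1/(2d)}(\log n)^{-4}.
\]
\end{thm}

The exponent is exact. Theorem~1 of \cite{HWCS} and the Cauchy--Schwarz inequality give the upper bound $Cn^{-1/(2d)}(\log n)^2$.

\section{Proofs and Auxiliary Results}\label{S5}

The proofs in Section~\ref{SS1} use four lemmas from Section~\ref{SS2}. Constants $c,C$ may change from line to line. The substitution $(x,f,Y)\mapsto(-x,1-f,1-Y)$ exchanges the roles of $\underline f_n$ and $\overline f_n$ and preserves our assumptions and $\omega_{n,q}$. In upper bounds it therefore suffices to treat $(\widehat f_n-f)_+$.

\subsection{Proofs of the main results}\label{SS1}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Step 1: discretization.} Cut the $j$th axis at the $i/n$-quantiles of the $j$th marginal of $\mu$. This gives fewer than $2n$ intervals, each a single point or of marginal mass at most $1/n$. Let $V$ be the set of products of these intervals, with the product order. Let $\pi\colon\R^d\to V$ be the natural isotonic map and $\mu^*$ the image of $\mu$.

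Let $(g,G)$ be admissible, not necessarily measurable. For $v\in V$ put $g^*(v)=\inf_vg$ and $G^*(v)=\sup_vG$. If $v\preceq w$, each point of $w$ lies above a point of $v$, and each point of $v$ lies below a point of $w$. Hence $g^*$ and $G^*$ are isotonic. We claim that, with $K=2\sqrt d$,
\begin{equation}\label{disc}
\big(G^*(v)-g^*(w)\big)\sqrt{n\mu^*[v,w]}\le K\ell_n\qquad(v\preceq w).
\end{equation}
This is trivial if $n\mu^*[v,w]\le4d$. Otherwise take $x\in v$ and $y\in w$. The set $\pi^{-1}[v,w]$ is covered by $[x,y]$ and at most $2d$ slabs of mass at most $1/n$. Thus $\mu[x,y]\ge\mu^*[v,w]/2>0$. In particular $x\preceq y$, and \eqref{adm} gives \eqref{disc}.

It follows that $(g^*\circ\pi/K,\,G^*\circ\pi/K)$ is an admissible pair in $\F$. Therefore
\begin{equation}\label{major}
G-g\le(G^*-g^*)\circ\pi,\qquad \|G^*-g^*\|_{L^q(\mu^*)}\le K\omega_{n,q}(\mu).
\end{equation}

\emph{Step 2: the lower bound.} Apply Lemma~\ref{L1} to $(V,\mu^*,g^*,G^*)$ with $\kappa=K\ell_n/\sqrt n$ and $L=\max\{K\ell_n,\log(8|V|)\}\le C\ell_n$. The functions $(h+\xi\psi)\circ\pi$ belong to $\F$. If two sign patterns $\xi$ differ on one cell $\Gamma$ only, the Kullback--Leibler divergence between the two laws of the sample is
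\[
2n\int_\Gamma\psi^2\,d\mu^*\le\frac{n\kappa^2}{8L^2}\le\frac18 .
\]
By Pinsker's inequality, their total variation distance is at most $1/4$.

Now use $|y-\psi|^q+|y+\psi|^q\ge2\psi^q$ and average over all $\xi$, as in Assouad's lemma. At a point $x$, any estimator has average $q$th power error at least $\frac34\psi(\pi x)^q$. Hence
\[
R^*_{n,q}(\mu)\ge\tfrac34\|\psi\|_{L^q(\mu^*)}\ge c\,\ell_n^{-1}\|G^*-g^*\|_{L^q(\mu^*)}.
\]
Taking the supremum over admissible pairs proves the second inequality of the theorem.

\emph{Step 3: the upper bound.} For $f\in\F$ consider the bias--variance envelope (compare \cite[Theorem~1]{DZ})
\begin{equation}\label{env}
G(x)=1\wedge\inf_{b\succeq x}\Big\{f(b)+\frac{\ell_n}{\sqrt{n\mu[x,b]}}\Big\}.
\end{equation}
It is isotonic, and $(f,G)$ is admissible. For $b\succeq x$ we have $(\widehat f_n(x)-f(b))_+\le X([x,b],\R^d)$ in the notation of Lemma~\ref{L2}. That lemma gives
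\[
\big(E(\widehat f_n(x)-f(x))_+^q\big)^{1/q}\le f(b)-f(x)+\frac{C\ell_n}{\sqrt{n\mu[x,b]}}
\]
if $n\mu[x,b]\ge1$, and the bound is trivial otherwise. The left side is also at most $1-f(x)$. So it is at most $C(G(x)-f(x))$, and \eqref{major} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Adding constant coordinates reduces (i) to $d=2$ and (ii) to $d=4$. To bound $R_n^*$ we use the statistics $(n\mu(B))^{-1}\sum_tY_t\1(I_t\in B)$. Such a statistic is unbiased for the $\mu$-average of $f$ over $B$ and has variance at most $2/(n\mu(B))$.

(i) Let $K=\lfloor\sqrt n\rfloor$ and $m=n/(2K)$. Let $\mu$ be uniform on the points $u_i=(i,-i)$ and $x_i=(K+i,K-i)$, $1\le i\le K$. Estimating $f$ at each atom separately gives $R_n^*(\mu)\le\sqrt{2/m}$.

Let $f(y)=1$ if $y\succeq x_j$ for some even $j$, and $f(y)=0$ otherwise. With probability tending to one, all atoms have between $m/2$ and $2m$ observations, their mean errors are uniformly $o(1)$, and $S(\{u_i\})\ge c\sqrt{m\log n}$ for some $i$. Fix an odd $j$. With probability at least $1/2-o(1)$ we have in addition $S(\{x_j\})\ge0$.

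For $b\succeq x_j$, the atoms in $[u_i,b]$ are $u_i$ and a run of consecutive $x$'s containing $x_j$. If the run is $\{x_j\}$, then $\Av[u_i,b]\ge c\sqrt{(\log n)/m}$. Otherwise $f=1$ on at least a quarter of these atoms, and $\Av[u_i,b]\ge1/16-o(1)$. Hence $\underline f_n(x_j)\ge c\sqrt{(\log n)/m}$, while $f(x_j)=0$. This proves (i).

(ii) \emph{The design.} We use the butterfly network, represented by nested rectangles as in range searching \cite{Pat}. Let
\[
H=\Big\lfloor\frac{\log n}{10\log\log n}\Big\rfloor,\quad D=H^4,\quad m=\log H,\quad W=(H+1)D^H,\quad T=\Big\lfloor\frac n{3mW}\Big\rfloor.
\]
Then $W=n^{0.4+o(1)}$ and $T\ge D^H$ for large $n$. For words $w$ over $\{1,\dots,D\}$ choose nondegenerate closed intervals $J_w$ such that $J_\emptyset=[0,1]$ and $J_{w1},\dots,J_{wD}$ are disjoint subsets of $J_w$.

For $1\le k\le T$ and $|u|+|w|=H$, the \emph{regular atom} $(k,u,w)$ is the point
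\[
(-2k-\min J_u,\ 2k+\max J_u,\ \min J_w,\ -\max J_w).
\]
It has mass $m/n$, belongs to copy $k$, and has level $|w|$. We have $(k,u,w)\preceq(k',u',w')$ if and only if $k=k'$, $u'$ is a prefix of $u$, and $w$ is a prefix of $w'$. Each regular atom has $D$ upper neighbours unless its level is $H$, and $D$ lower neighbours unless its level is $0$. The regular atoms have total mass between $1/4$ and $1/3$.

Let $Z=2T+1$. There are two kinds of \emph{blocking atoms}:
\begin{itemize}
\item the points $(-2k-1,2k+2,-Z,-Z)$ for $1\le k<T$;
\item the points $(-Z,-Z,y,-y)$, with one $y$ strictly between any two neighbouring intervals $J_{wi},J_{wj}$, $|w|<H$.
\end{itemize}
Their number is at most $2T$, and they share the remaining mass equally. Each of them thus has at least the mass $mW/n$ of a whole copy. No blocking atom lies below a regular one.

\emph{The minimax risk.} Estimate $f$ at each blocking atom separately. At a regular atom of level less than $H$, estimate the average of $f$ over its upper neighbours. The standard deviations are at most $\sqrt{2/(mD)}$. The biases are nonnegative, and their $\mu$-integral telescopes over the levels to at most $1/H$. The top level has mass at most $1/H$. Hence $R_n^*(\mu)\le C/H$.

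\emph{The block estimator.} Let $f$ be the indicator of lying above some blocking atom, so that $f=0$ at regular atoms. Fix a regular atom $x$ of level at least $0.95H$. We show that $\overline f_n(x)\ge1/16$ with probability tending to one, uniformly in $x$. This suffices, because such atoms have total mass at least $c$ and $\underline f_n\ge0$. Let $b\succeq x$.

Suppose first that $s\ge1$ blocking atoms lie below $b$. Because of the atoms of the first kind, at most $s+1\le2s$ copies have an atom below $b$. For $a=(-Z,-Z,-Z,-Z)$, the $\mu$-average of $f$ over $[a,b]$ is therefore at least $1/3$. These boxes cut out at most $n^4$ different sets of atoms, each of mass at least $n^{-0.7}$. By Bernstein's inequality, with probability tending to one all of them have $\Av[a,b]\ge1/4$.

Suppose next that no blocking atom lies below $b$. Then all atoms below $b$ are in the copy of $x$. Because of the atoms of the second kind, their intervals $J_w$ are nested. Let $a\preceq x$ be any regular atom of level $0$. The words $u$ of atoms above $a$ are prefixes of the word of $a$. So the atoms in $[a,b]$ form a single path of neighbours, which starts at $a$ and passes through $x$. The following three events have probability tending to one.

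First, every regular atom of positive level has a lower neighbour $v$ with $S(\{v\})\ge m$. Indeed, for a Poisson$(n)$ sample size these sums are independent, and each is at least $m$ with probability at least $ce^{-m}/\sqrt m\ge H^{-2}$. The event then fails with probability at most $ne^{-H^2}$. Conditioning on sample size $n$ multiplies this by at most $e\sqrt n$.

Second, all paths going up from $x$ have error sum at least $-Hm/2$. Indeed, any set $\Gamma$ of $j$ regular atoms satisfies $Ee^{-S(\Gamma)}\le e^{jm}$. There are at most $2D^{H/20}=2e^{Hm/5}$ such paths, each with $j\le H/20+1$.

Third, all paths through $x$ contain at most $7Hm$ observations. Indeed, $Ee^{N(\Gamma)}\le e^{2jm}$, and there are $D^H=e^{4Hm}$ maximal paths through $x$.

On these events, choose $a$ by descending from $x$ through atoms with error sum at least $m$. Then $\Av[a,b]\ge(0.95-0.5)/7>1/16$.
\end{proof}

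\begin{proof}[Proof of Theorem~\ref{T3}]
(i) Let $\underline p,\overline p$ be as in Lemma~\ref{L4}, and put $\theta=\overline p/\underline p$ and $\Lambda=\log^{d+1}(e\theta)$. Fix $x$ with $\theta(x)<\infty$ and $b\succeq x$ with $\mu[x,b]>0$. As in \cite{FLN}, sort the boxes $[a,b]$, $a\preceq x$, into dyadic classes $i\in\mathbb N_0^d$, here defined by
\[
2^{i_j}\le\nu_j[a_j,b_j]/\nu_j[x_j,b_j]<2^{i_j+1},\qquad j=1,\dots,d.
\]
Let $B_i$ and $B_i'$ be the intersection and the union of the boxes in a nonempty class. They are products of intervals containing $[x,b]$. With $|i|=\sum_ji_j$ we have $\nu(B_i)\ge2^{|i|}\nu[x,b]$ and $\nu(B_i')\le2^d\nu(B_i)$. By Lemma~\ref{L4},
\[
\mu(B_i')\le2^d\theta(x)\mu(B_i),\qquad \mu(B_i)\ge\mu[x,b]\max\{1,2^{|i|}/\theta(x)\}.
\]
Since $(\widehat f_n(x)-f(b))_+\le\sum_iX(B_i,B_i')$, Lemma~\ref{L2} yields
\[
E(\widehat f_n(x)-f(b))_+\le\frac{C\log(e\theta(x))}{\sqrt{n\mu[x,b]}}\sum_i\min\Big\{1,\sqrt{\theta(x)2^{-|i|}}\Big\}
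\le\frac{C_0\Lambda(x)}{\sqrt{n\mu[x,b]}},
\]
with $C_0\ge1$. Put $\rho(x)=E(\widehat f_n(x)-f(x))_+/(C_0\Lambda(x))$. Then $\rho\le1$ and
\[
\rho(x)\le f(b)-f(x)+(n\mu[x,b])^{-1/2}\qquad\text{for all }b\succeq x.
\]

Let $0<\delta<1$. The set $\{\rho>2\delta\}$ is the union of at most $2/\delta$ sets of the form $\{\rho>2\delta,\ i\delta\le f<(i+1)\delta\}$. Any two points $a\preceq b$ of one such set satisfy $\mu[a,b]\le1/(n\delta^2)$. Apply Lemma~\ref{L3}(b) to the restriction of $\mu$ to $\{p\le K\}$. This gives
\[
\mu(\rho>2\delta)\le K^{1-r}\int p^r\,d\nu+CK^{1-1/d}(n\delta^{d+2})^{-1/d}.
\]
The choice $K=(n\delta^{d+2})^{1/(dr-1)}$ leads to
\[
\mu(\rho>2\delta)\le C\big(n^{1/(d+2)}\delta\big)^{-\beta},\qquad\beta=\frac{(d+2)(r-1)}{dr-1}.
\]
The condition $r>(d+1)/2$ says exactly that $\beta>1$. Thus $\|\rho\|_{L^s(\mu)}\le Cn^{-1/(d+2)}$ for $s=(1+\beta)/2>1$. By Lemma~\ref{L4}, $\Lambda$ has bounded moments of all orders under $\mu$. H\"older's inequality now gives $\int\Lambda\rho\,d\mu\le Cn^{-1/(d+2)}$.

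(ii) Divide the unit cube into $M^d$ congruent cubes, where $M=\lfloor n^{r/(dr-1)}\rfloor$. For some value of the sum of the indices, the number $J$ of cubes with that sum satisfies $M^{d-1}/d\le J\le M^{d-1}$. Spread mass $1/n$ uniformly over each of these cubes, and spread the remaining mass uniformly over $[0,1]^d$. The density has $L^r$ norm at most $1+(M^{dr-1}n^{-r})^{1/r}\le2$.

The $J$ cubes are mutually incomparable, so $f$ may take the values $0$ and $1$ on them in any pattern. For large $n$ each has mass at most $2/n$, and hence is empty with probability at least $c$. Therefore $R_n^*\ge cJ/n\ge cn^{-(r-1)/(dr-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By (A2), $E(e^{\lambda\varepsilon_t}\mid\G_{t-1})\le e^{\lambda^2\sigma^2}$ for $|\lambda|\le1/\sigma$. For a fixed set $B$, the supermartingale property gives
\[
E\exp\{\lambda S(B)-\lambda^2\sigma^2N(B)\}\le1 .
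\]
Use this with $\lambda=\pm1/(\sigma\sqrt k)$, $k=1,\dots,n$, for the at most $n^{2d\gamma}$ products of intervals that are unions of cells of the partitions in (A3). With probability at least $1-1/n$, all these products satisfy $|S(B)|\le C\ell_n\sqrt{N(B)}$. Also $\max_t|\varepsilon_t|\le C\ell_n$ with probability at least $1-1/n$.

On $A_n$, every box differs from such a product by at most $2d\gamma$ observations. So $|S[a,b]|\le C\ell_n\sqrt{N[a,b]}$ for all boxes. Consequently $\widehat f_n-f\le C(G-f)$, where $G$ is defined by \eqref{env} with $\mu=\mu_n$. This proves the first inequality.

For the second, repeat Steps 1 and 2 of the proof of Theorem~\ref{T1} with $\mu=\mu_n$. The Kullback--Leibler divergence has the same form for a fixed design.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Cut the $j$th axis into $n^3$ intervals of equal $\nu_j$-mass. The probability that two observations at lag at least $k$ share an interval on some axis is at most $dK/n$. So (A3) holds with $\gamma=\max\{k,3\}$.

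Split $N(B)$ according to $t$ modulo $k$. Each part $N'$ satisfies $Ee^{N'}\le e^{2Kn\nu(B)}$. Hence the following holds with probability tending to one, for all $M\le n$ simultaneously. If each axis is cut into $M$ intervals of equal $\nu_j$-mass, every product cell has $\mu_n$-mass at most $C(M^{-d}+\ell_n/n)$.

Let $(g,G)$ be admissible for $\mu_n$, let $0<\delta<1$, and put $s=\ell_n^2/(n\delta^2)$. Two points $a\preceq b$ of $\{G-g>2\delta,\ i\delta\le g<(i+1)\delta\}$ satisfy $\mu_n[a,b]\le s$. Lemma~\ref{L3}(a), with $M=\lceil s^{-1/d}\rceil$ and $Cs$ in place of $s$, gives $\mu_n(G-g>2\delta)\le\min\{1,Cs^{1/d}/\delta\}$. Integration in $\delta$ yields $\omega_n(\mu_n)\le C(\ell_n^2/n)^{1/(d+2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Let $\mu$ be uniform on $V$ and let $G$ be given by \eqref{env}. The variable $X=\max_{a\preceq b}|S[a,b]|/\sqrt{N[a,b]}$ has mean at most $C\ell_n$, and $\widehat f_n-f\le(1+X/\ell_n)(G-f)$. Apply Lemma~\ref{L1} with $\kappa=\ell_n/\sqrt n$ and $L=\log(8n)$. Step 2 of the proof of Theorem~\ref{T1} then gives $\int(G-f)\,d\mu\le C\ell_nR^*(V)$.

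For the converse, let $p$ be a large prime, $\Gamma=SL_2(\mathbb F_p)$, $A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. By Selberg's theorem, the corresponding Cayley graphs are expanders \cite[Section~4.4]{Lub}. Equivalently, there is an absolute constant $C$ such that every $\phi\colon\Gamma\to\R$, with mean $\bar\phi$, satisfies
\begin{equation}\label{exp}
\sum_u|\phi(u)-\bar\phi|\le C\sum_u\big(|\phi(uA)-\phi(u)|+|\phi(uB)-\phi(u)|\big).
\end{equation}
Let $H=\lfloor\frac14\log_2p\rfloor$ and $V=\Gamma\times\{0,\dots,H\}$, so that $H$ is of order $\log n$. The order is generated by $(v,i)\prec(vs,i+1)$ for $s\in\{AB,ABA,ABB\}$.

The integer matrices $A,B$ generate a free monoid, and a concatenation of the three words above can be parsed in only one way. Products of at most $H$ of these words have entries in $[0,2^{3H}]\subset[0,p)$, so they stay distinct modulo $p$. Hence every interval of $V$ is a single path.

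Let $f$ be isotonic and $\phi_i=f(\cdot,i)$. For $i\ge1$, the elements $(u,i)$, $(uA,i)$ and $(uB,i)$ have the common lower neighbour $(u(AB)^{-1},i-1)$. So the right side of \eqref{exp} for $\phi_i$ is at most $4C|\Gamma|(\bar\phi_i-\bar\phi_{i-1})$. These bounds telescope. Estimating $f$ by the mean response on each level therefore gives $R^*(V)\le C/H$.

Now let $f=0$ and let $x$ have level at least $0.9H$. Descend from $x$ to an element $a$ of level $0$, always moving to the lower neighbour with the largest error. The errors collected are independent maxima of three standard normal variables, with mean greater than $0.8$. Their sum exceeds $0.72H$ with probability tending to one.

There are at most $2\cdot3^{H/10}$ paths going up from $x$, each with at most $H/10+1$ elements. With probability tending to one, all of them have error sum at least $-H/2$. On these events $\underline f_n(x)\ge1/5$ for large $H$. Thus $R(\widehat f_n,0)\ge c$.
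\end{proof}

\begin{proof}[Proof of Theorem~\ref{T6}]
Let $\theta$ be the isotonic projection of a vector $y$ on a finite partially ordered set. The residuals $y-\theta$ have nonpositive sum over every upper set $U$ and zero sum over $\{\theta>t\}$ \cite[Section~1.3]{RWD}. Hence
\begin{equation}\label{lse}
\sum_x(\theta(x)-t)_+=\max_U\sum_{x\in U}(y(x)-t)\qquad(t\in\R).
\end{equation}
Let $n=(Mk)^d$ and $\delta=1/(dM)$. On the lattice take $f(x)=\delta\sum_j\lfloor(x_j-1)/k\rfloor$, which is constant on each of $M^d$ cubes of side $k$. Put
\[
\Psi(t)=E\sum_x\big\{(\widetilde f_n(x)-t)_+-(f(x)-t)_+\big\}.
\]

In each cube choose a layer $\{\sum_jx_j=\text{const}\}$ with at least $k^{d-1}/d$ points. For $t=i\delta$, the cubes on which $f=t$ are mutually incomparable. Let $U$ consist of $\{f>t\}$ and, in each of these cubes, the points beyond the layer and the points of the layer with positive error. This is an upper set, and \eqref{lse} gives
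\[
\sum_{i=0}^{dM-1}\Psi(i\delta)\ge c\,n/k .
\]

Next let $\theta$ be the isotonic projection of the errors, computed in each cube separately. Maximizing cube by cube in \eqref{lse} gives $\sum(\widetilde f_n-t)_+\le\sum(f+\theta-t)_+$. The sum of $\theta$ over a cube has mean zero, so
\[
\Psi(t)\le E\sum_x\big\{(f+\theta-t)_+-(f-t)_+-\theta\,\1(f>t)\big\}(x).
\]
The summand is nonnegative, and its integral over $t\in\R$ is $\theta(x)^2/2$. By Theorem~3 of \cite{HWCS}, the expected sum of $\theta^2$ over one cube is at most $Ck^{d-2}\log^8(ek^d)$. So the integral of $\Psi$ over any interval is at most $Cnk^{-2}\log^8n$.

The function
\[
\phi(y)=\sum_{i=0}^{dM-1}(y-i\delta)_+-\frac1\delta\int_{-\delta/2}^{1-\delta/2}(y-t)_+\,dt
\]
is Lipschitz with constant $1/2$. Therefore
\[
\tfrac12R(\widetilde f_n,f)\ge\frac1nE\sum_x\{\phi(\widetilde f_n(x))-\phi(f(x))\}\ge\frac ck-\frac{CM\log^8n}{k^2}.
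\]
Take $k=\lceil C_1M\log^8M\rceil$ with $C_1$ large, and let $M\to\infty$. The right side is at least $c/(2k)$, and $k$ is of order $n^{1/(2d)}\log^4n$.
\end{proof}

\subsection{Some auxiliary results}\label{SS2}

\begin{lem}\label{L1}
Let $V$ be a finite partially ordered set with a finite measure $\mu$. Let $g\le G$ be isotonic functions on $V$ such that $(G(a)-g(b))\sqrt{\mu[a,b]}\le\kappa$ for all $a\preceq b$. Let $L\ge\log(8|V|)$ and $q\ge1$. Then there are functions $h$ and $\psi\ge0$ on $V$ and a partition of $V$ into cells such that:
\begin{itemize}
\item[(a)] for every $\xi\colon V\to\{-1,1\}$ that is constant on cells, $h+\xi\psi$ is isotonic and lies between $g$ and $G$;
\item[(b)] $\int_\Gamma\psi^2\,d\mu\le\kappa^2/(16L^2)$ for every cell $\Gamma$;
\item[(c)] $\|\psi\|_{L^q(\mu)}\ge\|G-g\|_{L^q(\mu)}/(288L)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\Delta=G-g$. Let $\eta_a,\eta_a'$, $a\in V$, be independent standard exponential variables, and put
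\[
v_a=g(a)+\Delta(a)\Big(\frac23+\frac{\eta_a}{3L}\Big),\qquad
w_a=g(a)+\Delta(a)\Big(\frac13-\frac{\eta_a'}{3L}\Big).
\]
The event $\Omega_0$ that all these exponential variables are at most $L$ has probability at least $3/4$. On $\Omega_0$, both $v_a$ and $w_a$ lie in $[g(a),G(a)]$.

Let $\alpha(x)$ maximize $v_a$ over $a\preceq x$, and let $\beta(x)$ minimize $w_b$ over $b\succeq x$, with ties broken by a fixed rule. Define
\begin{align*}
v^{(1)}(x)&=v_{\alpha(x)},& v^{(2)}(x)&=g(x)\vee\max\{v_a\colon a\preceq x,\ a\ne\alpha(x)\},\\
w^{(1)}(x)&=w_{\beta(x)},& w^{(2)}(x)&=G(x)\wedge\min\{w_b\colon b\succeq x,\ b\ne\beta(x)\}.
\end{align*}
All four functions are isotonic. On $\Omega_0$ we have $g\le v^{(2)}\le v^{(1)}\le G$ and $g\le w^{(1)}\le w^{(2)}\le G$. Let the cells be the level sets of $x\mapsto(\alpha(x),\beta(x))$. Put
\[
\gamma^-=v^{(1)}-v^{(2)},\qquad\gamma^+=w^{(2)}-w^{(1)},\qquad s(x)=G(\alpha(x))-g(\beta(x)),
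\]
\[
h=\tfrac14\big(v^{(1)}+v^{(2)}+w^{(1)}+w^{(2)}\big),\qquad\psi=\tfrac14\min\{\gamma^-,\gamma^+,s/L\}.
\]
On $\Omega_0$,
\[
G(\alpha(x))\ge v^{(1)}(x)\ge v_x\ge g(x)+\tfrac23\Delta(x),\qquad
g(\beta(x))\le w^{(1)}(x)\le w_x\le g(x)+\tfrac13\Delta(x).
\]
Since $g(\alpha(x))\le g(x)$ and $G(\beta(x))\ge G(x)$, it follows that
\begin{equation}\label{gaps}
s(x)\ge\tfrac13\Delta(x),\qquad\Delta(\alpha(x))\ge\tfrac23\Delta(x),\qquad\Delta(\beta(x))\ge\tfrac23\Delta(x).
\end{equation}
We show that (a) and (b) hold everywhere on $\Omega_0$, and that (c) holds somewhere on $\Omega_0$.

(a) The inequality $4\psi\le\gamma^-$ gives $g\le h\pm\psi\le G$. Let $x\preceq y$. If $x$ and $y$ lie in the same cell, then $v^{(1)}$, $w^{(1)}$ and $s$ agree at the two points. Hence
\[
4|\psi(y)-\psi(x)|\le v^{(2)}(y)-v^{(2)}(x)+w^{(2)}(y)-w^{(2)}(x)=4(h(y)-h(x)).
\]
If $\alpha(x)\ne\alpha(y)$, then $\alpha(x)$ competes in the definition of $v^{(2)}(y)$, so $v^{(2)}(y)\ge v^{(1)}(x)$. This gives $v^{(1)}(y)-v^{(1)}(x)\ge\gamma^-(y)$ and $v^{(2)}(y)-v^{(2)}(x)\ge\gamma^-(x)$. Therefore $h(y)-h(x)\ge\psi(x)+\psi(y)$. If $\beta(x)\ne\beta(y)$, then $w^{(2)}(x)\le w^{(1)}(y)$, and the same conclusion follows with $\gamma^+$. In all cases $(h+\xi\psi)(x)\le(h+\xi\psi)(y)$.

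(b) The cell labelled $(a,b)$ is contained in $[a,b]$, and on it $0\le\psi\le(G(a)-g(b))/(4L)$.

(c) Fix $x$ with $\Delta(x)>0$ and let $t=\Delta(x)/(18L)$. Consider $a\preceq x$ with $\Delta(a)\ge\frac23\Delta(x)$. Then $v_a$ is a constant plus an exponential variable with mean at least $4t$. It is independent of $T_a=\max\{v_{a'}\colon a'\preceq x,\ a'\ne a\}$. By lack of memory,
\[
P(T_a\le v_a<T_a+t)\le\tfrac14P(v_a\ge T_a).
\]
For these $a$, the events $\{v_a\ge T_a\}$ are almost surely disjoint. On $\Omega_0$, the point $\alpha(x)$ is one of these $a$ by \eqref{gaps}, and $v^{(1)}(x)-g(x)\ge t$. Hence $P(\Omega_0,\ \gamma^-(x)<t)\le1/4$. The same argument applies to $\gamma^+(x)$.

So with probability at least $1/4$, the event $\Omega_0$ occurs and $\psi(x)\ge\Delta(x)/(72L)$. Thus
\[
E\Big[\1_{\Omega_0}\int\psi^q\,d\mu\Big]\ge\tfrac14(72L)^{-q}\int\Delta^q\,d\mu,
\]
and some outcome in $\Omega_0$ satisfies (c).
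\end{proof}

\begin{lem}\label{L2}
Assume (A1). Fix $b\in\R^d$ and Borel sets $B\subseteq B'$ with $\mu(B)>0$. Let
\[
X(B,B')=1\wedge\sup\{(\Av[a,b]-f(b))_+\colon B\subseteq[a,b]\subseteq B'\}
\]
if $N(B)>0$, and let $X(B,B')=1$ otherwise. Then, with $C=C(d,q,\sigma)$,
\[
\big(EX(B,B')^q\big)^{1/q}\le C\,\frac{\log(e\mu(B')/\mu(B))}{\sqrt{n\mu(B)}}.
\]
\end{lem}

\begin{proof}
Condition on the design. Fix $k=4^j\le N(B')$ and consider those boxes in the supremum for which $k\le N[a,b]<4k$.

In case (A1)(i) put $\zeta_t=\varepsilon_t$. In case (A1)(ii) let $\zeta_t$ be the truncated response minus its conditional mean. In that case $|\zeta_t|\le3\sqrt k$, the variance of $\zeta_t$ is at most $\sigma^2$, and truncation changes the conditional mean by at most $\sigma^2/\sqrt k$. In both cases $Ee^{\lambda\zeta_t}\le e^{\lambda^2\sigma^2}$ for $\lambda=\min\{1/\sigma,1/3\}/\sqrt k$, and
\[
\Av[a,b]-f(b)\le\frac{\sigma^2}{\sqrt k}+\frac1k\Big(\sum_{I_t\in[a,b]}\zeta_t\Big)_+ .
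\]

Rank the observations in $B'\cap\{y\preceq b\}$ in each coordinate, breaking ties arbitrarily. Each box cuts out an orthant $O(i)$, the set of observations whose rank vector is $\succeq i$. Round every coordinate of $i$ down to an integer congruent to $1$ modulo $k$. This adds at most $dk$ observations. So each of our boxes lies in one of at most $(2N(B')/k)^d$ orthants $O(i^0)$, each with at most $(4+d)k$ observations.

Write $\Sigma(i)=\sum_{t\in O(i)}\zeta_t$. As $i_1$ decreases, $\max_{i_2,\dots,i_d}e^{\lambda\Sigma(i)/2}$ is a nonnegative submartingale. Applying Doob's $L^2$ inequality in one coordinate after another, as in Cairoli \cite{Cai}, we get
\[
E\max_{i\succeq i^0}e^{\lambda\Sigma(i)}\le4^dEe^{\lambda\Sigma(i^0)}\le C.
\]
By a union bound over $i^0$, the supremum of $(\Av[a,b]-f(b))_+$ over our boxes has conditional $L^q$ norm at most $Ck^{-1/2}\log(eN(B')/k)$. Summing over the $j$ with $4^{j+1}>N(B)$ bounds the conditional $L^q$ norm of $X(B,B')$ by
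\[
C\,N(B)^{-1/2}\log\big(eN(B')/N(B)\big).
\]
The event $N(B)<n\mu(B)/2$ has probability at most $e^{-n\mu(B)/8}$, and on it we use $X\le1$. On its complement we apply Markov's inequality to $N(B')$, whose mean is $n\mu(B')$. This bounds the $L^q$ norm of the logarithm by $C\log(e\mu(B')/\mu(B))$.
\end{proof}

The next lemma uses the decomposition of a grid into diagonals from \cite{FLN}.

\begin{lem}\label{L3}
Let $Q$ be a finite measure on $\R^d$, and let $A$ be a Borel set with $Q[a,b]\le s$ for all $a\preceq b$ in $A$, where $s>0$.
\begin{itemize}
\item[(a)] If each axis is cut into $M$ intervals and every product cell has $Q$-mass at most $s$, then $Q(A)\le3dsM^{d-1}$.
\item[(b)] If $Q\le K\nu$ for a product $\nu$ of probability measures, then $Q(A)\le C_dK^{1-1/d}s^{1/d}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The cells form at most $dM^{d-1}$ diagonals in direction $(1,\dots,1)$. On a diagonal, choose points $a$ and $b$ of $A$ in the first and the last cell meeting $A$. All cells strictly between these two lie in $[a,b]$. So the diagonal contributes at most $3s$.

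(b) Pull back $A$ and the density $dQ/d\nu$ by the quantile functions of the $\nu_j$. Since this map is isotonic, the hypothesis is preserved, and we may assume that $\nu$ is Lebesgue measure on $(0,1)^d$. If $s\ge K$, use $Q(A)\le K$. Otherwise apply (a) with $M=\lceil(K/s)^{1/d}\rceil$.
\end{proof}

The lower estimate in the last lemma follows the iteration used for Solyanik estimates by Hagelstein and Parissis \cite{HP}.

\begin{lem}\label{L4}
Let $d\mu=p\,d\nu$, where $\nu$ is a product of probability measures and $p\in L^r(\nu)$ with $1<r<\infty$. There are measurable functions $\underline p\le\overline p$ such that
\[
\underline p(x)\,\nu(B)\le\mu(B)\le\overline p(x)\,\nu(B)
\]
for every product of intervals $B\ni x$ with $\nu(B)>0$. Moreover, every moment of $\log(\overline p/\underline p)$ under $\mu$ is bounded in terms of its order, $d$, $r$ and $\|p\|_{L^r(\nu)}$.
\end{lem}

\begin{proof}
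For $\phi\ge0$, let $M_j\phi(x)$ and $m_j\phi(x)$ be the supremum and the infimum of the $\nu_j$-averages of $\phi$ in the $j$th variable, over intervals of positive measure containing $x_j$. Put $\overline p=M_d\cdots M_1p$ and $\underline p=m_d\cdots m_1p$. Averaging over one variable at a time gives the two inequalities.

Any finite family of intervals has a subfamily with the same union that covers no point more than twice. By the usual argument, $M_j$ is therefore of weak type $(1,1)$ and bounded on $L^r(\nu)$, with constants independent of $\nu_j$. So $\nu(\overline p>t)\le Ct^{-r}$.

The same covering property gives $\int_{\{m_j\phi<\eta\}}\phi\,d\nu\le2\eta$. With $\phi_0=p$ and $\phi_j=m_j\phi_{j-1}$, it follows that $\nu(\phi_{j-1}\ge\eta^j,\ \phi_j<\eta^{j+1})\le2\eta$. Summing over $j$,
\[
\nu(p\ge\eta,\ \underline p<\eta^{d+1})\le2d\eta .
\]
Finally, $\mu(p<\eta)\le\eta$, and $\mu(A)\le\|p\|_{L^r(\nu)}\nu(A)^{1-1/r}$ for every Borel set $A$. Thus $\overline p$ and $1/\underline p$ have polynomially decaying tails under $\mu$, which proves the last assertion.
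\end{proof}

\end{document}
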